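# The entropy production formula for quantum Markov semigroups in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fagnola and Rebolledo proved a trace formula for the entropy production of a norm-continuous quantum Markov semigroup, assuming that the forward and backward two-point states have the same finite-dimensional support. We replace this assumption by the finiteness of a moment of order $p>1$ of the log-likelihood ratio. When the drift is invariant under time reversal, finiteness of the relative entropy at a single time suffices. For such drifts we also prove the formula under conditions on the generator alone, which may be unbounded. Counterexamples show that $p=1$ is not enough in general and that the single-time condition cannot be dropped. In particular, a bounded Hamiltonian can create any prescribed entropy production while the trace formula gives zero.

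## 1. Results

### Setting

Let $\mathcal H$ be a separable Hilbert space with an antiunitary involution $\theta$, and write $[u]=|u\rangle\langle u|$. Let $G$ generate a strongly continuous contraction semigroup on $\mathcal H$. Let $L_\ell$ be countably many operators on $\operatorname{Dom}G$ with
$$2\operatorname{Re}\langle u,Gu\rangle+\sum_\ell\|L_\ell u\|^2=0 .$$
Let $\mathcal T_t$ be the minimal semigroup on the trace class with formal generator $X\mapsto GX+XG^*+\sum L_\ell XL_\ell^*$ [Da]. We assume that it preserves the trace and has an invariant state $\rho=\sum\rho_j[e_j]$ commuting with $\theta$. The *bounded case*, in which $G$ is bounded, covers all norm-continuous semigroups.

On $\mathcal H\otimes\mathcal H$, unprimed operators and maps act on the second factor, and primed ones act on the first. Put
$$r=\sum_j\rho_j^{1/2}\,\theta e_j\otimes e_j,\qquad D=[r],\qquad Q=1-D .$$
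We assume $r\in\operatorname{Dom}G$, which is automatic in the bounded case. The forward and backward two-point states and the entropy production of [FR1] are
$$\omega_t=\mathcal T_tD,\qquad \sigma_t=\mathcal T_t'D,\qquad S_t=S(\omega_t\|\sigma_t),\qquad \mathbf{ep}=\limsup_{t\downarrow0}S_t/t ,$$
where $S(X\|Y)=\operatorname{Tr}X(\log X-\log Y)$. Define
$$A=\sum_\ell[QL_\ell r],\qquad B=\sum_\ell[QL'_\ell r].$$
These operators do not depend on the representation $(G,L_\ell)$. They are the operators $\overrightarrow\Phi_*(D)$ and $\overleftarrow\Phi_*(D)$ of [FR1].

The flip of the two factors fixes $r$, exchanges $\omega_t$ with $\sigma_t$, and exchanges $A$ with $B$. Hence $S(A\|B)=\frac12\operatorname{Tr}(A-B)(\log A-\log B)$. The *entropy production formula* is
$$\lim_{t\downarrow0}\frac{S_t}{t}=S(A\|B)\in[0,\infty].\tag{F}$$

### Previous results

Fagnola and Rebolledo [FR1, Theorem 5] proved (F) in the bounded case, for faithful $\rho$, under the hypothesis

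**(FBS)** the supports of $\omega_t$ and $\sigma_t$ coincide and are finite dimensional.

To my knowledge, this remains the most general hypothesis under which (F) has been proved. Explicit formulas are known for circulant semigroups [BQ1] and for a class of weak coupling limit semigroups [FR2]. Bolaños-Servín and Quezada [BQ2] define the rate on separable spaces through Choi–Jamiołkowski states, derive an expression for it, and evaluate it in the circulant case. Related work includes the perturbative expansions of Grace and Guha [GG] and the Stein exponent for finite-dimensional Lindbladians of Salzmann, Lami, Plenio and Huelga [SLPH].

### New results

Diagonalise $\omega_t=\sum\alpha_i[u_i]$ and $\sigma_t=\sum\beta_j[v_j]$ in orthonormal bases, and set
$$M_p(t)=\sum_{i,j}\alpha_i|\langle u_i,v_j\rangle|^2\,\big(\log_+(\alpha_i/\beta_j)\big)^p ,$$
omitting terms of weight zero. This is a moment of the log-likelihood ratio under the Nussbaum–Szkoła distribution [NS]. We have $M_1(t)<\infty$ exactly when $S_t<\infty$. Under (FBS), every $M_p(t)$ is finite.

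We say that the drift is *reversible* if, in some representation $(G,L_\ell)$,
$$Gr=G'r.\tag{R}$$
In the bounded case this reads $G\rho^{1/2}=\rho^{1/2}\theta G^*\theta$, a condition that also appears in [FR1].

**Theorem 1.** *One always has $\liminf_{t\downarrow0}S_t/t\ge S(A\|B)$. In the bounded case, (F) holds under either of the following hypotheses.*

*(a) For some $p>1$, $M_p(t)<\infty$ for all $t$ in a set of positive Lebesgue measure.*

*(b) Condition (R) holds, and $S_T<\infty$ for one $T>0$.*

Part (a) contains the theorem of Fagnola and Rebolledo and places no restriction on the rank. Part (b) determines the entropy production of every norm-continuous semigroup with reversible drift: it equals $S(A\|B)$, unless $S_t=\infty$ for all $t>0$. The lower bound shows, with no support hypothesis, that $\mathbf{ep}=0$ forces $A=B$.

**Theorem 2.** *Assume (R), with $G$ possibly unbounded. Then (F) holds in each of the following cases.*

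*(a) There are finitely many $L_\ell$.*

*(b) $A\le cB$ for some $c<\infty$.*

*(c) $AB=BA$, and $\langle r,L_\ell r\rangle=0$ for all $\ell$ in a representation satisfying (R).*

**Theorem 3.** *There are norm-continuous semigroups with faithful invariant states as follows.*

*(a) For every continuous $f:(0,1]\to[0,\infty)$, there is one with $A=B$ and*
$$|S_t-f(t)|\le t^2\log(e/t)\qquad(0<t\le1).$$
*Deleting its Hamiltonian makes $S_t$ identically zero.*

*(b) There is one satisfying (R), with $S(A\|B)<\infty$ but $S_t=\infty$ for $0<t\le1$.*

In Theorem 3(a), $S_t$ is finite, so the supports of $\omega_t$ and $\sigma_t$ coincide by flip symmetry. The right side of (F) is zero, yet $\mathbf{ep}$ can be any element of $[0,\infty]$, and $S_t/t$ need not converge. Thus finite dimensionality cannot simply be deleted from (FBS), and the range $p>1$ in Theorem 1(a) is optimal. The two examples also show that neither assumption in Theorem 1(b) can be dropped.

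## 2. Reduction to a tail estimate

For self-adjoint trace-class operators, write
$$X\le_\delta Y\quad\text{if}\quad\operatorname{Tr}(X-Y)_+\le\delta .$$
Equivalently, $X\le Y+R$ for some self-adjoint $R$ with $\|R\|_1\le\delta$. These relations can be added or chained, and the errors add. Applying $X\mapsto WXW^*$ multiplies the error by at most $\|W\|^2$. We also use $[u+v]\le2[u]+2[v]$.

Frenkel's formula [Fr], in the form of [HT], states that positive operators of equal trace satisfy
$$S(X\|Y)=\int_0^\infty\Big(\operatorname{Tr}(X-e^xY)_++e^{-x}\operatorname{Tr}(Y-e^xX)_+\Big)dx .$$
Jenčová [Je, Theorem 1] extended it to the trace class, including infinite values. Set
$$h_t(x)=\operatorname{Tr}(\omega_t-e^x\sigma_t)_+,\qquad \eta(x)=\operatorname{Tr}(A-e^xB)_+ .$$
By flip symmetry,
$$S_t=\int_0^\infty(1+e^{-x})h_t(x)\,dx,\qquad S(A\|B)=\int_0^\infty(1+e^{-x})\eta(x)\,dx.\tag{1}$$

The minimal semigroup is a sum $\mathcal T_t=\sum_w\mathcal T_t^w$ of completely positive maps, indexed by finite words $w$ in the labels $\ell$. For $u\in\operatorname{Dom}G$,
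$$\mathcal T_t^{\emptyset}[u]=[e^{tG}u],\qquad \mathcal T_t^{\ell w}[u]=\int_0^t\mathcal T^w_{t-s}[L_\ell e^{sG}u]\,ds .$$
Write $\mathcal P_t=\mathcal T_t^\emptyset$. Induction on the length of $w$ gives
$$\mathcal T^w_{s+t}=\sum_{w=w_1w_2}\mathcal T_t^{w_2}\mathcal T_s^{w_1}.\tag{2}$$

Since $\sum\|L_\ell u\|^2\le2\|u\|\|Gu\|$, the map $s\mapsto L_\ell e^{sG}r$ is continuous. Hence $t^{-1}\mathcal T_t^\ell D\to[L_\ell r]$ for each $\ell$. Also,
$$t^{-1}\sum_{w\ne\emptyset}\operatorname{Tr}\mathcal T^w_tD=t^{-1}(1-\|e^{tG}r\|^2)\longrightarrow\sum_\ell\|L_\ell r\|^2 .$$
All terms are positive, so Scheffé's lemma gives
$$\sum_\ell\|\mathcal T^\ell_tD-t[L_\ell r]\|_1+\sum_{|w|\ge2}\|\mathcal T_t^wD\|_1=o(t).\tag{3}$$
In particular, $\omega_t$ and $\sigma_t$ are differentiable at $0$ in trace norm, with $Q\dot\omega_0Q=A$ and $Q\dot\sigma_0Q=B$.

**Proposition 4.** *One has $\liminf_{t\downarrow0}S_t/t\ge S(A\|B)$. Moreover, (F) holds if*
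$$\lim_{y\to\infty}\ \limsup_{t\downarrow0}\ \frac1t\int_y^\infty h_t(x)\,dx=0.\tag{4}$$

*Proof.* Fix $x>0$ and put $Z=\dot\omega_0-e^x\dot\sigma_0$. Then
$$t^{-1}(\omega_t-e^x\sigma_t)=Z-c_tD+o(1),\qquad c_t=(e^x-1)/t,$$
and $QZQ=A-e^xB$. Compressing by $Q$ gives $\liminf h_t(x)/t\ge\eta(x)$. On the other hand, for some vector $v$,
$$Z-QZQ=|v\rangle\langle r|+|r\rangle\langle v|\le c_tD+c_t^{-1}[v].$$
Since $c_t\to\infty$, it follows that $h_t(x)/t\to\eta(x)$.

Fatou's lemma in (1) proves the first claim. For the second, $h_t(x)\le\|\omega_t-\sigma_t\|_1=O(t)$ uniformly in $x$. Use bounded convergence on $[0,y]$ and (4) on the rest. ∎

Thus (F) holds whenever $S(A\|B)=\infty$. In Sections 3 and 4 we assume $S(A\|B)<\infty$, so that $\eta$ is integrable, and prove (4).

## 3. Proof of Theorem 1

In this section $G$ is bounded. Fix $\kappa\ge1$ larger than three times the norms of the generators of $\mathcal T$ and $\mathcal P$ on the trace class of $\mathcal H\otimes\mathcal H$.

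We will consider curves $Z(s)$ obtained by applying at most three of the semigroups $\mathcal T,\mathcal T',\mathcal P,\mathcal P'$ to $D$. The times will be nonnegative affine functions of $s$ with slopes in $[-1,1]$. By Leibniz's rule, $\|Z^{(n)}\|_1\le\kappa^n$. The difference quotient
$$\frac{Z(s)-Z(0)}s=\int_0^1\dot Z(us)\,du$$
therefore has $n$-th derivative bounded by $\kappa^{n+1}$.

### 3.1 Extrapolating operator inequalities

The first lemma is an operator version of the classical interpolation proof of Remez-type inequalities.

**Lemma 5.** *Let $F$ be a smooth self-adjoint trace-class function on $[0,T]$ with $\|F^{(n)}\|_1\le\kappa^{n+1}$. Let $E\subset[0,T]$ be compact with measure $|E|>0$, and put $b=6T/|E|$. Suppose that $Y\ge0$ and $\pm F(s)\le_\delta Y$ for all $s\in E$. Then, for all $s\in[0,T]$ and $n\ge1$,*
$$F(s)\le_{\delta'}b^nY,\qquad \delta'=b^n\delta+\frac{\kappa(\kappa T)^n}{n!}.$$

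*Proof.* For $1\le j\le n$, let $s_j$ be the least point with $|E\cap[0,s_j]|=j|E|/n$. Then $s_j\in E$ and $|s_i-s_j|\ge|i-j||E|/n$. Lagrange interpolation gives $F(s)=\sum c_jF(s_j)+R$ with real coefficients satisfying
$$\sum_j|c_j|\le\sum_{j=1}^n\frac{(nT/|E|)^{n-1}}{(j-1)!\,(n-j)!}=\frac{(2nT/|E|)^{n-1}}{(n-1)!}\le b^n .$$
Apply the scalar remainder formula to $\operatorname{Tr}(WF)$ for self-adjoint contractions $W$. This gives $\|R\|_1\le\kappa^{n+1}T^n/n!$. ∎

For fixed $T$ and $I=[\alpha,\beta]\subset[0,T]$, put
$$\sigma_I=\mathcal P'_{T-\beta}\,\mathcal T'_{\beta-\alpha}\,\mathcal P'_\alpha D .$$
This is the part of $\sigma_T$ in which all jumps occur during $I$. It increases with $I$, because $\mathcal T_s'-\mathcal P_s'$ is a positive map.

**Lemma 6.** *There is a constant $C$ such that $h_t(8x)\le t\,\eta(x)+Ct^2$ for all $x\ge1$ and $0<t\le1$.*

*Proof.* The statement does not depend on the representation, so choose one with $\operatorname{tr}\rho L_\ell=0$ [FR1, Theorem 1]. Then $A=\sum[L_\ell r]$ and $B=\sum[L_\ell'r]$.

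Take $T=t$ and $F(s)=(\sigma_{[0,s]}-\mathcal P'_tD)/s$. Then $F(0)=\mathcal P'_tB$, and $0\le F(s)\le2\sigma_t/t$ on $E=[t/2,t]$. Lemma 5 with $n=\lceil x\rceil$ gives
$$te^x\,\mathcal P'_tB\le_{Ct^2}2\cdot12^ne^x\sigma_t ,$$
since the error is at most $t^2\kappa(e\kappa)^n/n!$, which is $O(t^2)$ uniformly in $n$.

In trace norm, $\omega_t=[e^{tG}r]+t\mathcal P'_tA+O(t^2)$. Since $\|e^{tG}r-e^{tG'}r\|=O(t)$,
$$[e^{tG}r]\le_{Ct^2}2[e^{tG'}r]\le2\sigma_t .$$
Also $\mathcal P_t'A\le_{\eta(x)}e^x\mathcal P'_tB$. Combine these relations and use $2+2\cdot12^ne^x\le e^{8x}$. ∎

The error $Ct^2$ in Lemma 6 is not integrable in $x$, so large $x$ needs a different argument. For this we compare $\sigma_I$ with the fixed state $\sigma_T$.

**Lemma 7.** *Fix $T>0$. For all sufficiently small $t$, all intervals $I\subset[0,T]$ of length $t$, and all $x\ge t^{-1/2}$,*
$$\sigma_T\le_{e^{-3x}}e^{20x}\sigma_I .$$

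*Proof.* Write the left endpoint of $I$ as $c(T-t)$ with $c\in[0,1]$. The intervals $I_s=[c(T-s),\,c(T-s)+s]$ increase with $s$, and $I_t=I$, $I_T=[0,T]$.

Apply Lemma 5 to $F(s)=\sigma_{I_s}$ with $E=[0,t]$, $Y=\sigma_I$, $\delta=0$ and $n=\lceil9x/\log(1/t)\rceil$. For small $t$, uniformly in $x\ge t^{-1/2}$,
$$e\kappa^2T\,t^{-1/3}\le n\le\frac{10x}{\log(1/t)},\qquad b=\frac{6T}t\le t^{-2}.$$
Hence $b^n\le e^{20x}$ and $\delta'\le(e\kappa^2T/n)^n\le t^{n/3}\le e^{-3x}$. ∎

Under either hypothesis of Theorem 1, we will find a nonnegative $g\in L^1[1,\infty)$ such that
$$h_t(22x)\le C\big(t\,g(x)+e^{-x}\big)\qquad\text{for small }t\text{ and }x\ge t^{-1/2}.\tag{5}$$
This suffices. Indeed, for $y\ge8$, split the integral in (4) at $22t^{-1/2}$. Lemma 6 and (5) give
$$\frac1t\int_y^\infty h_t\le\int_y^\infty\eta(x/8)\,dx+22Ct^{1/2}+22C\int_{t^{-1/2}}^\infty\Big(g(x)+\frac{e^{-x}}t\Big)dx .$$
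Letting $t\downarrow0$ and then $y\to\infty$ proves (4).

### 3.2 Proof of (5) under hypothesis (a)

We first convert the moment bound into a tail bound, by an argument in the spirit of [Li]. Let $\Pi$ be the support projection of $(\omega_s-e^{2x}\sigma_s)_+$. Then $\operatorname{Tr}\Pi\sigma_s\le e^{-2x}$. Split the sum
$$\operatorname{Tr}\Pi\omega_s=\sum_{i,j}\alpha_i\langle u_i,v_j\rangle\langle v_j,\Pi u_i\rangle$$
according to whether $\alpha_i\le e^x\beta_j$. Cauchy–Schwarz on each part gives
$$\operatorname{Tr}\Pi\omega_s\le(e^x\operatorname{Tr}\Pi\sigma_s)^{1/2}+\big(M_p(s)x^{-p}\operatorname{Tr}\Pi\omega_s\big)^{1/2}.$$
Therefore $h_s(2x)\le\operatorname{Tr}\Pi\omega_s\le2e^{-x/2}+M_p(s)x^{-p}$.

It follows that, for some integer $T$, the compact set
$$E=\{s\in[1/T,T]:\ h_s(x)\le Tx^{-p}\text{ for all }x\ge1\}$$
has positive measure. Put $Z(s)=\mathcal P'_{T-s}\omega_s$ and $F(s)=(Z(s)-Z(0))/s$. We have $0\le Z(0)\le\sigma_T$. For $s\in E$ and $x\ge1$, we also have
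$$0\le Z(s)\le_{Tx^{-p}}e^x\sigma_{[0,s]}\le e^x\sigma_T .$$
Hence $\pm F(s)\le_{T^2x^{-p}}Te^x\sigma_T$ on $E$.

Apply Lemma 5 with $n=\lceil(p-1)\log x/(2\log b)\rceil$. Then $b^n\le b\,x^{(p-1)/2}$, and $(\kappa T)^n/n!$ decays faster than every power of $x$. Put $g(x)=x^{-(p+1)/2}$. For large $x$, uniformly in $t\le T$,
$$\mathcal P'_{T-t}\omega_t=Z(0)+tF(t)\le_{Ctg(x)}e^{2x}\sigma_T .$$
For small $t$ and $x\ge t^{-1/2}$, Lemma 7 with $I=[0,t]$ gives
$$e^{2x}\sigma_T\le_{e^{-x}}e^{22x}\mathcal P'_{T-t}\sigma_t .$$
Chain these relations and invert $\mathcal P'_{T-t}$. This multiplies the error by at most $e^{2T\|G\|}$ and proves (5).

### 3.3 Proof of (5) under hypothesis (b)

**Lemma 8.** *If $X_1,\dots,X_N,Y\ge0$ and $\sum X_k\le_\delta Y$, then $X_k\le_{2\delta/N}2Y$ for some $k$.*

*Proof.* Write $\sum X_k\le Y+R$ with $R\ge0$ and $\operatorname{Tr}R\le\delta$. Douglas's lemma [Do] says that $KK^*\le MM^*$ implies $K=MW$ for a contraction $W$. Apply it to the rows $K=(X_1^{1/2},\dots,X_N^{1/2})$ and $M=(Y^{1/2},R^{1/2})$. We obtain
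$$X_k^{1/2}=Y^{1/2}U_k+R^{1/2}V_k,\qquad\sum U_kU_k^*\le1,\qquad\sum V_kV_k^*\le1 .$$
Thus $X_k\le2Y+2R^{1/2}V_kV_k^*R^{1/2}$. The traces of the last terms sum to at most $2\delta$. ∎

Since $G$ and $G'$ commute, (R) gives $\mathcal P_sD=\mathcal P'_sD$ for all $s$. Let $N=\lfloor T/t\rfloor$, and put
$$J=\omega_t-\mathcal P_tD\ge0,\qquad\mathcal W_k=\mathcal P_{T-(k+1)t}\,\mathcal P'_{kt}\quad(0\le k<N).$$
Primed and unprimed maps commute, so
$$\mathcal W_kJ=\mathcal P_{T-(k+1)t}(\mathcal T_t-\mathcal P_t)\mathcal P_{kt}D,\qquad \mathcal W_k\sigma_t=\sigma_{[T-(k+1)t,\;T-kt]}.$$

Replacing $\mathcal P_{kt}$ by $\mathcal T_{kt}$ increases the first expression and makes its sum over $k$ telescope. Hence
$$\sum_k\mathcal W_kJ\le\mathcal P_{T-Nt}\,\omega_{Nt}\le\omega_T\le_{h_T(x)}e^x\sigma_T .$$
By Lemmas 8 and 7, for small $t$ and $x\ge t^{-1/2}$, there is a $k$ with
$$\mathcal W_kJ\ \le_{2h_T(x)/N}\ 2e^x\sigma_T\ \le_{2e^{-2x}}\ 2e^{21x}\mathcal W_k\sigma_t .$$
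Invert $\mathcal W_k$, which multiplies the error by at most $e^{2T\|G\|}$. Then add $\mathcal P_tD=\mathcal P'_tD\le\sigma_t$. Since $1/N\le2t/T$, we obtain (5) with $g=h_T$. This function is integrable by (1), because $S_T<\infty$. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

We first show that in each case there are numbers $m_\ell\ge0$ with
$$\sum_\ell m_\ell\|L_\ell r\|^2<\infty,\qquad\sum_\ell e^{-m_\ell}[L_\ell r]\le D+\sum_\ell[L'_\ell r].\tag{6}$$

In case (b), put $k=\sum|\langle r,L_\ell r\rangle|^2$. Then $\sum[L_\ell r]\le2A+2kD$ and $B\le2\sum[L'_\ell r]+2kD$. So we can take all $m_\ell$ equal to a large constant.

In case (a), $A$ and $B$ have finite rank. Since $S(A\|B)<\infty$, we are in case (b).

In case (c), choose an orthonormal basis $(v_i)$ of the support of $A$ with $Av_i=a_iv_i$ and $Bv_i=b_iv_i$. Apply the singular value decomposition to the map $(c_\ell)\mapsto\sum c_\ell L_\ell r$. It gives a unitary recombination of the $L_\ell$ after which the nonzero vectors $L_ir$ are exactly $\sqrt{a_i}\,v_i$. This changes neither $G$ nor $\mathcal T$. Take $m_i=\log_+(a_i/b_i)$, and zero for the remaining labels. Then $\sum m_ia_i\le S(A\|B)+\operatorname{Tr}B$ and $\sum e^{-m_i}a_i[v_i]\le B$, so (6) holds.

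We now deduce (4) from (6). Let $m(w)$ be the sum of $m_\ell$ over the letters of $w$, and put
$$\mathcal U_t=\sum_we^{-m(w)}\mathcal T_t^w,\qquad\mathcal V_t=e^t\mathcal T'_t .$$
By (2), these are commuting semigroups of positive maps. They are strongly continuous; for $\mathcal U$ this follows from $\mathcal P_t\le\mathcal U_t\le\mathcal T_t$. By (3), $D$ lies in the domains of both generators. By (R) and (6), $\dot{\mathcal U}_0D\le\dot{\mathcal V}_0D$. Therefore
$$\frac d{ds}\mathcal V_s\mathcal U_{t-s}D=\mathcal V_s\mathcal U_{t-s}\big(\dot{\mathcal V}_0D-\dot{\mathcal U}_0D\big)\ge0 ,$$
and so $\mathcal U_tD\le e^t\sigma_t$. In particular, $\sum_{m(w)\le x}\mathcal T^w_tD\le e^{x+t}\sigma_t$.

Put $\pi_t(w)=\operatorname{Tr}\mathcal T_t^wD=\operatorname{tr}\mathcal T_t^w\rho$. We have shown that $h_t(x+t)\le\sum_{m(w)>x}\pi_t(w)$. For $t\le1$, integration gives
$$\int_{y+1}^\infty h_t(x)\,dx\le\sum_{m(w)>y}m(w)\pi_t(w).\tag{7}$$

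The probability distribution $\operatorname{tr}\mathcal T_t^{w_2}\mathcal T_s^{w_1}\rho$ on pairs of words has marginals $\pi_s$ and $\pi_t$, by trace preservation and invariance of $\rho$. By (2), the function
$$\phi_K(t)=\sum_w\min(m(w),K)\,\pi_t(w)$$
is therefore subadditive. Using (3),
$$\phi_K(t)\le\lim_{n\to\infty}n\phi_K(t/n)\le t\sum_\ell m_\ell\|L_\ell r\|^2 .$$
Let $K\to\infty$, and subtract the contribution of the one-letter words with $m_\ell\le y$. By (3) again,
$$\limsup_{t\downarrow0}\frac1t\sum_{m(w)>y}m(w)\pi_t(w)\le\sum_{m_\ell>y}m_\ell\|L_\ell r\|^2 .$$
The right side tends to zero as $y\to\infty$. With (7), this proves (4). ∎

**Example.** Take $n\ge3$ bosonic modes $b_i$ on a ring, with jump operators $\sqrt\alpha\,b_{i+1}^*b_i$ and $\sqrt\beta\,b_i^*b_{i+1}$, where $\alpha,\beta>0$. Let the Hamiltonian be a real polynomial in the occupation numbers, and let $\theta$ be conjugation in the number basis.

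The total particle number is conserved and $\sum L_\ell^*L_\ell=\sum L_\ell L_\ell^*$. So the semigroup preserves the trace, and the product thermal state with mean occupation $\bar n$ is invariant. Condition (R) holds because $G$ is diagonal. The $2n$ vectors $b_{i\pm1}^*b_ir$ are orthogonal to each other and to $r$, and have squared norm $\bar n(\bar n+1)$. The flip reverses each hop. Theorem 2(a) gives
$$\mathbf{ep}=n\,\bar n(\bar n+1)(\alpha-\beta)\log(\alpha/\beta).$$

## 5. Proof of Theorem 3

### 5.1 Diagonal models

A *model* consists of a countable probability space $(\Omega,\mu)$ with positive point masses, a measure-preserving involution $\iota$, a bounded real function $H$, and functions $L_\ell$ with $\sum|L_\ell|^2$ bounded. These functions act by multiplication on $\mathcal H=\ell^2(\Omega)$. Put
$$G=-iH-\tfrac12\sum|L_\ell|^2,\qquad\rho=\operatorname{diag}\mu,\qquad\theta u=\bar u\circ\iota .$$
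Then $\rho$ is faithful and invariant, and it commutes with $\theta$.

The isometry $u\mapsto(1\otimes u)r$ identifies $L^2(\mu)$ with a subspace supporting $\omega_t,\sigma_t,A,B$. We work in this subspace. There $r$ is the constant function $1$, unprimed operators act by multiplication, and priming means composing with $\iota$.

**Products.** Call a finite model *$\delta$-small* if $\|G\|_\infty\le\delta$ and some fixed point of $\iota$ has mass at least $1-\delta$.

Take $\delta_n$-small models with $\sum\delta_n<\infty$. Their product measure is carried by the countable set of sequences that equal the distinguished fixed points in all but finitely many coordinates. Each such sequence has positive mass. Summing the Hamiltonians and collecting all jump operators therefore gives a model, and it satisfies
$$S_t=\sum_nS_t^{(n)},\qquad A=\bigoplus_nA^{(n)},\qquad B=\bigoplus_nB^{(n)}.\tag{8}$$

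The last two identities hold because mean-zero functions of different coordinates are orthogonal. For the first, the restrictions of $\omega_t$ and $\sigma_t$ to $\mathcal B(L^2(\mu_1\times\dots\times\mu_n))\otimes1$ are product states, and these algebras increase and generate $\mathcal B(L^2(\mu))$. Relative entropy is additive on product states, and it converges along increasing generating subalgebras [OP, Corollary 5.12].

**Weak dephasing.** Each finite model below depends on a large integer $N$ and has functions $H,L_j$ with $\sum|L_j|^2\le1$. We always add the jump operators $\gamma^{1/2}1_{\{\xi\}}$ for $\xi\in\Omega$, where $\gamma=e^{-N}$.

Let $\hat\mu$ be multiplication by $\xi\mapsto\mu(\xi)$, and let $G_0=-iH-\frac12\sum|L_j|^2$. For a word $w$ in the labels $j$, let $L_w$ be the corresponding product. All these operators commute, so
$$\omega_t=e^{-\gamma t}\sum_w\frac{t^{|w|}}{|w|!}\,[e^{tG_0}L_w]+(1-e^{-\gamma t})\hat\mu,\qquad A=\sum_j[QL_j]+\gamma Q\hat\mu Q.\tag{9}$$
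Composing the functions with $\iota$ gives $\sigma_t$ and $B$. For $t\le1$, the last term of $\omega_t$ and the terms with $|w|\ge N-2$ have total trace $O(e^{-N})$.

**An auxiliary variable.** Let $a$ equal $1$ with probability $1-N^{-6}$. Otherwise let $a=N^2\zeta$, where $\zeta$ is a uniform $N$-th root of unity. Define a function $\psi$ of $a$ by
$$\psi(1)=1,\qquad\psi(N^2\zeta)=-(N^6-1)\sum_{n=2}^{N-1}(\zeta/N^2)^n .$$
We have $|\psi|\le2N^2$. This bound and the orthogonality of the powers of $\zeta$ give
$$\|a-1\|_2+\|\psi-1\|_2=O(1/N),\qquad\langle\psi,a^n\rangle=0\quad(2\le n<N).\tag{10}$$
So multiplying jump operators by $a$ barely changes the one-jump vectors, while it makes the vectors with between $2$ and $N-1$ jumps orthogonal to $\psi$.

### 5.2 Proof of Theorem 3(a)

**Lemma 9.** *For every nonzero odd real polynomial $P$ and every $\delta\in(0,1)$, there is a $\delta$-small model with $A=B$ and*
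$$|S_t-P(t)^2|\le\delta\,t^2\log(e/t)\qquad(0<t\le1).$$
*If its Hamiltonian is deleted, then $\omega_t=\sigma_t$.*

*Proof.* Let $d=\deg P$. Fix a strictly positive symmetric probability $\nu$ on $\{-d,\dots,d\}$ with $\nu(0)>1-\delta/2$, and call the coordinate $y$. Constants below depend only on $P$ and $\nu$.

For $\varepsilon>0$, write $P(\varepsilon^{-1}\sin s)=\sum_yc_ye^{-isy}$, so that $c_{-y}=-c_y$. Put
$$N=\sum_y\frac{|c_y|^2}{\nu(y)},\qquad v(y)=N^{-1/2}\frac{\bar c_y}{\nu(y)} .$$
Then $v$ is an odd unit vector in $L^2(\nu)$, and
$$\langle v,e^{-isy}\rangle=N^{-1/2}P(\varepsilon^{-1}\sin s).\tag{11}$$
The number $N$ is a polynomial of degree $2d$ in $1/\varepsilon$. We let $\varepsilon\to0$ through values for which $N$ is an integer. Note that $\varepsilon\log N\to0$.

Complete $1,v$ to an orthonormal basis of $L^2(\nu)$ by functions $f_j$, each even or odd. Take $y$ and $a$ independent, and define
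$$\iota(y,a)=(-y,a),\qquad H=\varepsilon y/2,\qquad L_j=N^{-4}f_j(y)\,a ,$$
with weak dephasing added. Since $\|L_j\|_\infty=O(N^{-2})$, this model is $\delta$-small for small $\varepsilon$.

Because $L_j\circ\iota=\pm L_j$, we have $A=B$. For the same reason, with $H$ deleted, both two-point states at time $t$ equal the same state $\tau$. It satisfies $\|\tau-D\|_1=O(tN^{-4})$. With $H$ present, $\omega_t=e^{-itH}\tau e^{itH}$ and $\sigma_t=e^{itH}\tau e^{-itH}$. Thus
$$S_t=\operatorname{Tr}\,(U\tau U^*-\tau)\Lambda,\qquad U=e^{-i\varepsilon ty},\qquad\Lambda=-\log\tau .$$

Put $b=\log(N/t)$ and $q(\varphi)=\langle\varphi,\Lambda\varphi\rangle$. All point masses are at least $cN^{-7}$, so (9) gives $0\le\Lambda\le N+O(b)$. Consequently, changing a vector of bounded norm by $O(1/N)$ changes $q$ by $O(b)$.

We claim that
$$q(r)=O(b),\qquad q(f_j)=O(b),\qquad q(v)=N+O(b).\tag{12}$$

Let $g=\exp(-\frac t2\sum|L_j|^2)=1+O(N^{-4})$. By (9), $\tau\ge\frac12[g]$ and $\tau\ge\frac t2N^{-8}[gf_ja]$. If $\tau\ge c[\varphi]$ for a unit vector $\varphi$, then $\langle\varphi,\tau^{-1}\varphi\rangle\le1/c$, and Jensen's inequality gives $q(\varphi)\le\log(1/c)$. Together with (10), this proves the first two estimates.

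For the third, let $\varphi$ be the normalisation of $g^{-1}v\psi$. Then $\|\varphi-v\|=O(1/N)$. Moreover, $\varphi$ is orthogonal to $gL_w$ whenever $|w|<N$. For $|w|\le1$ this holds because $v\perp1,f_j$, and for the other lengths it follows from (10). Hence $\langle\varphi,\tau\varphi\rangle=O(e^{-N})$, and Jensen's inequality gives $q(\varphi)\ge N-O(1)$. With the upper bound on $\Lambda$, this proves (12).

Now put $u=Ur-r$. It is a function of $y$ alone, and $\|u\|\le d\varepsilon t$. Expand it in the basis $1,v,f_j$. Since $q^{1/2}$ is a seminorm, (11) and (12) give
$$q(u)^{1/2}=N^{1/2}|\langle v,u\rangle|+O(\varepsilon tb^{1/2})=|P(t)|+O(\varepsilon tb^{1/2}).$$
As $P(t)=O(t)$, we get $q(u)=P(t)^2+O(\varepsilon t^2b)$.

It remains to compare $q(u)$ with $S_t$. We have
$$S_t=q(u)+2\operatorname{Re}\langle u,\Lambda r\rangle+\operatorname{Tr}\big(U(\tau-D)U^*-(\tau-D)\big)\Lambda .$$
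The last term has modulus at most $2\|U-1\|\,\|\tau-D\|_1\|\Lambda\|=O(\varepsilon t^2b)$. The inequality $-\log s\le(1-s)(1-\log s)$ on $(0,1]$ gives
$$\|\Lambda r\|\le(1+\|\Lambda\|)\,\|(D-\tau)r\|=O(tb),$$
so the middle term is also $O(\varepsilon t^2b)$. Therefore
$$|S_t-P(t)^2|\le C\,\varepsilon\log N\cdot t^2\log(e/t).$$
Taking $\varepsilon$ small proves the lemma. ∎

Given $f$, choose a continuous partition of unity $(\chi_n)_{n\ge1}$ on $(0,1]$ with compact supports. Each $\sqrt{f\chi_n}/t$ extends continuously to $[0,1]$, so it is a uniform limit there of even polynomials. Hence there are nonzero odd real polynomials $P_n$ with
$$|P_n(t)^2-f(t)\chi_n(t)|\le2^{-n-1}t^2 .$$
Apply Lemma 9 to $P_n$ with $\delta=2^{-n-1}$, and take the product of the resulting models. By (8), it has the required properties. ∎

### 5.3 Proof of Theorem 3(b)

Let $\varepsilon=N^{-1/6}$. Let $z$ be independent of $a$, equal to $0$ with probability $1-\varepsilon$, and otherwise a uniform $N$-th root of unity. Define
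$$\iota(z,a)=(\bar z,a),\qquad H=0,\qquad L_1=\varepsilon z,\qquad L_2=\varepsilon N^{-2}\bar za ,$$
with weak dephasing added. This model is $O(\varepsilon)$-small. It satisfies (R), since $G\circ\iota=G$.

**The quantity $S(A\|B)$ is small.** By (9),
$$A=\varepsilon^2\big([z]+N^{-4}[\bar za]\big)+\gamma Q\hat\mu Q,\qquad B=\varepsilon^2\big([\bar z]+N^{-4}[za]\big)+\gamma Q\hat\mu Q .$$
For large $N$, we have three bounds on $\eta$.

- For all $x\ge0$, $\eta(x)\le\operatorname{Tr}A=O(\varepsilon^2)$.
- For $e^x\ge2N^4$, $\eta(x)=O(N^{-2})$. This follows from (10) and the inequalities $[z]\le2[za]+2[z(1-a)]$ and $[\bar za]\le2[\bar z]+2[\bar z(1-a)]$.
- For $x\ge2N$, $\eta(x)=0$, because $A\le Q$ and $B\ge e^{-2N}Q$.

By (1), $S(A\|B)=O(\varepsilon^2\log N+1/N)$, which tends to zero.

**The quantity $S_t$ is not small.** Fix $t\in(0,1]$ and put $\varphi=e^{-tG_0}z^2\psi$. Here $G_0$ is real, and $\|\varphi\|\le1$ for large $N$. The term $L_1^2$ in (9) gives
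$$\langle\varphi,\omega_t\varphi\rangle\ge e^{-\gamma t}\,\frac{t^2}2\,\varepsilon^6|\langle\psi,1\rangle|^2\ge\frac{t^2}{4N}.$$

The vectors in the expansion of $\sigma_t$ are multiples of $e^{tG_0}\bar z^i(za)^j$. Those with $i+j<N-2$ are orthogonal to $\varphi$. Indeed, averaging over $z$ gives zero unless $j=i+2$, and in that case $\langle\psi,a^j\rangle=0$ by (10). Hence $\langle\varphi,\sigma_t\varphi\rangle=O(e^{-N})$.

Since $h_t(x)\ge\langle\varphi,(\omega_t-e^x\sigma_t)\varphi\rangle$, we obtain
$$S_t\ge\int_0^{N/2}h_t(x)\,dx\ge\frac{t^2}8-O(Ne^{-N/2}).$$

Take the product of these models along a sequence $N\to\infty$ for which both $\varepsilon$ and $S(A\|B)$ are summable. The product satisfies (R). By (8), it has $S(A\|B)<\infty$ and $S_t=\infty$ for every $t\in(0,1]$. ∎
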